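\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}{Claim}
\newtheorem{case}{Case}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\P}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Partitioning large 2-coloured complete $k$-uniform hypergraphs into a red and a blue $\ell$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
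We show that for all $0<\ell\le k-2$ and all sufficiently large $n$ divisible by $k-\ell$, the vertices of every 2-edge-coloured complete $k$-uniform hypergraph $\K_n^{(k)}$ can be partitioned into a red and a blue $\ell$-cycle. For tight cycles, with $k\ge3$ and $n$ large, such a partition is guaranteed if and only if $k$ divides $n$. This settles a conjecture of Bustamante and Stein for every $k$ and $\ell$ and all large $n$. In particular, a red and a blue tight cycle suffice to cover all but at most $k-1$ vertices.
\end{abstract}

\section{Introduction}

Lehel conjectured (see~\cite{Aye79}) that the vertices of a complete graph with red and blue edges can always be partitioned into a red cycle and a blue cycle, provided that the empty set, a vertex and an edge are accepted as cycles. After proofs for large graphs~\cite{LRS98,All08}, Bessy and Thomass\'e~\cite{BT10} established this in full.

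We study the same problem in the complete $k$-uniform hypergraph $\K_n^{(k)}$. For $0<\ell<k$, an \emph{$\ell$-cycle} is given by a cyclic sequence of distinct vertices whose length is a multiple of $k-\ell$ greater than $k$. Its edges are the intervals of $k$ vertices that start at multiples of $k-\ell$. For $\ell=k-1$ the cycle is called \emph{tight}. As in~\cite{BS18}, a set of $k-\ell$ vertices is a degenerate $\ell$-cycle of either colour, and either cycle of a partition may be empty. For tight cycles, as for graphs, we also accept a single edge.\footnote{All other cycles we construct have at least $2k$ vertices.}

A bounded number of monochromatic cycles always suffices for a partition. This is due to Gy\'arf\'as and S\'ark\"ozy~\cite{GS13} for $1$-cycles, and to Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS20} for tight cycles. Bustamante and Stein~\cite{BS18} proved that if $\ell\le k/2$ and $k-\ell$ divides $n$, then there are disjoint red and blue $\ell$-cycles missing at most $4(k-\ell)$ vertices, and at most $2(k-\ell)$ if $\ell\le k/3$. They proposed the following statement, and observed that it holds for $\ell=k/2$.

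\begin{conjecture}[\cite{BS18}]\label{conj}
If $k-\ell$ divides $n$, then the vertices of every 2-edge-coloured $\K_n^{(k)}$ can be partitioned into a red and a blue $\ell$-cycle.
\end{conjecture}

For $\ell>k/2$, work has concentrated on tight cycles. Disjoint red and blue tight cycles covering $n-o(n)$ vertices were found by Bustamante, H\`an and Stein~\cite{BHS17} for $k=3$, by Lo and Pfenninger~\cite{LP23} for $k=4$, and by Pfenninger~\cite{Pfe24} for all $k$. For $k=3$ and large $n$, Garbe, Mycroft, Lang, Lo and Sanhueza-Matamala can cover all but two vertices, as reported in~\cite{Pfe24}. They also found a counterexample to an exact partition, which was extended to all $k\ge3$ in~\cite{LP23}.

Here we show that for large $n$, Conjecture~\ref{conj} fails only for tight cycles, and only when $k$ does not divide $n$.

\begin{thm}\label{thm:main}
For every $k\ge3$ there is an $n_0$ such that the following holds for every 2-edge-colouring of $\K_n^{(k)}$ with $n\ge n_0$.
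\begin{enumerate}[(a)]
\item If $0<\ell\le k-2$ and $k-\ell$ divides $n$, then the vertices can be partitioned into a red and a blue $\ell$-cycle.
\item If $k$ divides $n$, then the vertices can be partitioned into a red and a blue tight cycle.
\end{enumerate}
\end{thm}

The conclusion of (b) can fail for every large $n=kN+r$ with $0<r<k$. For $r=1$ this is~\cite[Proposition~1.1]{LP23}. For $r\ge2$, fix a set $Y$ of $N$ vertices, colour an edge red exactly if it has one vertex in $Y$, and put $\sigma(S)=|S|-k|S\cap Y|$. A red tight cycle with edges has $\sigma=0$. A blue one either avoids $Y$, and has $\sigma\ge k$, or meets $Y$ at least twice in each edge, and then has $\sigma<0$ and at most $n/2$ vertices. In both cases it misses more than one vertex. A single vertex has $\sigma\le1$, while the whole vertex set has $\sigma=r$, so there is no partition.\footnote{This uses the convention of~\cite{BS18}, under which sets of $2,\dots,k-1$ vertices are not tight cycles. Taking $r=0$ and $|Y|=N-1$ shows that single edges must be accepted in (b).}

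Some lower bound on $n$ is also needed, as is seen from $n=3(k-\ell)<k$. Our proof gives no explicit value of $n_0$, and it leaves open whether Conjecture~\ref{conj} holds for small $n$ when $\ell<k/2$.

We obtain the following corollary for tight cycles.

\begin{cor}
For $k\ge3$ and all large $n$, every 2-edge-coloured $\K_n^{(k)}$ has disjoint red and blue tight cycles covering all but at most $k-1$ vertices. Moreover, its vertices can be partitioned into three monochromatic tight cycles.
\end{cor}

For the first assertion, delete $r$ vertices, where $r$ is the remainder of $n$ modulo $k$, and apply (b). For the second, delete instead a monochromatic clique on $2k+r$ vertices, which exists by Ramsey's theorem.

Our proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}, in the ultraproduct setting of Elek and Szegedy~\cite{ES12}. Its starting point is that the monochromatic tight components form a tree, which is a version of a lemma of Lo and Pfenninger~\cite[Lemma~3.6]{LP24}. Pfenninger~\cite{Pfe24} used their lemma to find an almost perfect fractional matching in two components. We need two components that keep this property after any small set of vertices is deleted. A Helly-type argument in the tree provides them, except in two explicit kinds of colouring. When $\ell\le k-2$, short additional paths then correct the lengths of the cycles.

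\section{Monochromatic components}

Fix $k\ge3$ and a sequence of 2-edge-coloured complete $k$-uniform hypergraphs whose orders tend to infinity. Later these will be supposed counterexamples to Theorem~\ref{thm:main}. Let $V$ be the ultraproduct of their vertex sets along a non-principal ultrafilter. An object is \emph{internal} if it is an ultraproduct of finite objects. Thus the $k$-subsets of $V$, called edges, carry an internal colouring. Sizes of internal sets, such as $n=|V|$, are non-standard integers, while all our constants are standard. By \L o\'s's theorem, finite theorems and constructions apply to internal objects, and it will suffice to partition $V$ into two internal cycles.

The Loeb measure $\mu$ on $V^r$ gives an internal set $E$ the standard part of $|E|/n^r$, and is defined on the $\sigma$-algebra generated by the internal sets. A set of positive measure is called \emph{positive}. We use the following standard facts (see~\cite{Loe75,ES12}).
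\begin{itemize}
\item \emph{Saturation.} An internal set covered by countably many internal sets is covered by finitely many of them.
\item Every measurable set differs from an internal set by a null set, and has internal subsets of measure arbitrarily close to its own.
\item The measure is invariant under permuting coordinates, and Fubini's theorem holds for bounded measurable functions on $V^{r+s}=V^r\times V^s$.
\end{itemize}

Bold letters denote tuples, juxtaposition denotes concatenation, and a $k$-tuple of distinct vertices has the colour of its edge. For $f\colon V\to\mathbb R$, we write $f(\bx)$ for the sum of $f$ over the entries of $\bx$, and similarly for edges.

Let $E\subseteq V^r$ be positive and $L\in\mathbb N$. Applying Jensen's inequality in each coordinate, we see that
\begin{equation}\label{box}
\text{the arrays $(x_i^a)\in V^{rL}$ with $\textstyle\prod_{i}\{x_i^1,\dots,x_i^L\}\subseteq E$ form a positive set.}
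\end{equation}
Consequently,
\begin{equation}\label{box2}
\text{for almost all $\bx\in E$, the set $\{\by:\textstyle\prod_i\{x_i,y_i\}\subseteq E\}$ is positive,}
\end{equation}
since otherwise the exceptional tuples $\bx$ would form a set violating~\eqref{box}.

Call $\bx,\by\in V^k$ \emph{linked} if their $2k$ entries are distinct and all tuples in $\prod_i\{x_i,y_i\}$ have the same colour. Then $\bx\by$ is a monochromatic \emph{tight path}, that is, all its intervals of $k$ vertices have the same colour. Let $N(\bx)$ be the set of tuples linked to $\bx$. By~\eqref{box2}, it is positive for almost all $\bx$.

We split this graph on $V^k$ into connected pieces, as one does for graph limits~\cite{Jan08}. A measurable set $S\subseteq V^k$ is \emph{closed} if the linked pairs in $S\times(V^k\setminus S)$ form a null set. The closed sets form a $\sigma$-algebra containing the set of red tuples. Almost every $\bx$ in a closed set $S$ satisfies $0<\mu(N(\bx))\le\mu(S)$. So no positive closed set can be partitioned into finitely many arbitrarily small closed sets, and the $\sigma$-algebra is purely atomic. For each of its countably many atoms $S$, we call
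\[
A=\{\bx\in V^k: N(\bx)\cap S\text{ is positive}\}
\]
a \emph{class}. It is monochromatic and differs from $S$ by a null set, so almost every tuple lies in exactly one class. Permutations of the coordinates permute the classes. The union of an orbit of classes is a \emph{component}, which we also view as a set of edges.

\begin{lem}\label{lem:class}
Every class $A$ has the following properties.
\begin{enumerate}[(i)]
\item A tuple $\bx$ lies in $A$ if and only if $N(\bx)\cap A$ is positive.
\item $A$ is the union of internal sets $A^1\subseteq A^2\subseteq\cdots$.
\item For all $\bx,\by\in A$ there is an $r\ge1$ and a positive set of choices of $\bw_1,\dots,\bw_r\in A$ such that consecutive terms of $\bx,\bw_1,\dots,\bw_r,\by$ are linked.
\item For every $z\in V$, the following holds for almost all $\bb\in V^{k-1}$. If $\bb z$ has the colour of $A$ and $\{u:\bb u\in A\}$ is positive, then $\bb z\in A$.
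\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), take increasing internal sets $D_t\subseteq A$ with $\mu(A\setminus D_t)\to0$, and let $A^t=\{\bx:|N(\bx)\cap D_t|\ge n^k/t\}$.

For (iii), let $S_0=N(\bx)\cap A$ and $S_{r+1}=\{\bw:N(\bw)\cap S_r\text{ is positive}\}$. The union of these sets is a positive closed subset of $A$, and so is almost all of $A$. By (i), we have $\by\in S_r$ for some $r\ge1$, and Fubini's theorem gives the assertion.

For (iv), let $E$ be the set of all $\bb u\in A$ such that $\bb z$ has the colour of $A$. For almost every $\bb$ as in the statement, some $\bb u\in E$ has the property in~\eqref{box2}. Almost all the resulting tuples $\by\in A$ are linked to $\bb z$, so (i) applies.
\end{proof}

A red component $R$ and a blue component $B$ are \emph{adjacent} if the tuples $\bb uv\in V^{k+1}$ with $\bb u\in R$ and $\bb v\in B$ form a positive set. This defines a graph $\T$ on the components.

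Call a finite set of vertices \emph{typical} if each $k$-tuple of distinct vertices from it lies in exactly one class, and any two such tuples differing in just one coordinate lie in the same class or in adjacent components. For every $r$, almost every $r$-tuple forms a typical set. Indeed, tuples of the same colour are dealt with by Lemma~\ref{lem:class}~(iv) and Fubini's theorem, and each of the countably many non-adjacent red-blue pairs of components excludes only a null set.

\begin{lem}\label{lem:tree}
The graph $\T$ is a tree.
\end{lem}

\begin{proof}
For disjoint $\bx,\by\in V^k$, write $\bx^{(i)}=(y_1,\dots,y_i,x_{i+1},\dots,x_k)$. If $\bx\by$ is typical, these tuples trace a walk in $\T$. So $\T$ is connected.

Fix adjacent components $R,B$. For edges $e,e'$, let $\omega(e,e')\in\mathbb Z_2$ be $1$ if one lies in $R$ and the other in $B$, and $0$ otherwise. Within a typical set, $\omega$ sums to zero around any \emph{triangle}, meaning three edges that pairwise share $k-1$ vertices, because two of the three lie in the same component. It also sums to zero around any \emph{square} $Sab,Sa'b,Sa'b',Sab'$ with $|S|=k-2$, because the edge $Saa'$ divides the square into four triangles.

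Fix $\by$ which forms a typical set with almost every $(k+1)$-tuple, and put $\phi(\bx)=\sum_{i=1}^k\omega(\bx^{(i-1)},\bx^{(i)})$. If $\bx$ and $\bx'$ differ only in coordinate $p$, then their walks to $\by$ merge after $p$ steps, enclosing $p-1$ squares and one triangle. Hence, for almost all such pairs,
\begin{equation}\label{phi}
\phi(\bx)+\phi(\bx')=\omega(\bx,\bx').
\end{equation}
So $\phi$ agrees on almost all linked pairs, and is almost everywhere constant on each class. Two coordinates can be exchanged by the moves $(a,b)\to(u,b)\to(u,a)\to(b,a)$, which go around a triangle. Thus $\phi$ is almost everywhere constant on each component. By~\eqref{phi}, its value changes along the edge $RB$ of $\T$ and along no other edge. Therefore $RB$ lies on no cycle.
\end{proof}

The exceptional colourings will arise from the following elementary fact.

\begin{lem}\label{lem:plane}
Let $\nu$ be a probability measure on $[0,1]^2$ whose mean has both coordinates at most $1/k$. Suppose that every sum of $k-1$ points of its support $S$, with repetitions allowed, has a coordinate that is at least $1$. Then for some $j\in[k-1]$, the measure $\nu$ has mass $j/k$ at $(1/j,0)$ and mass $1-j/k$ at $(0,1/(k-j))$.
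\end{lem}

\begin{proof}
Among the points of the convex hull of $S$ that are coordinatewise at most the mean, let $p$ have least coordinate sum. Then $p$ lies on the boundary of the hull, so $kp=\theta P+(k-\theta)Q$ with $P,Q\in S$. The hypothesis gives $p\notin S$, so $0<\theta<k$. If $\theta$ were not an integer, then $\lfloor\theta\rfloor P+\lfloor k-\theta\rfloor Q$ would be a sum of $k-1$ points with both coordinates below $1$. So $\theta$ is an integer.

Each of $kp-P$ and $kp-Q$ has a coordinate that is at least $1$. Hence each of $P,Q$ vanishes in a coordinate where $kp$ equals $1$, and these two coordinates must differ. It follows that $p=(1/k,1/k)$ is the mean, and that $\{P,Q\}=\{(1/j,0),(0,1/(k-j))\}$ for some $j$.

As the mean lies on a supporting line of the hull, this line contains $S$. So $S$ lies in the segment $PQ$. A third point of $S$ could replace $P$ or $Q$ in the argument above, but has no vanishing coordinate. Thus $S=\{P,Q\}$, and the mean determines the masses.
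\end{proof}

A \emph{$\gamma$-weighting} is a measurable function $f\colon V\to[0,1]$ which vanishes on a positive set and has $\int f\le1/k+\gamma$. An edge $e$ is \emph{light} for $f$ if $f(e)<1$. A union of components is \emph{robust} if, for some $\gamma>0$, it contains a positive set of light edges for every $\gamma$-weighting.

\begin{lem}\label{lem:structure}
After possibly exchanging the colours, one of the following holds.
\begin{enumerate}[(I)]
\item Almost every edge is red.
\item There are adjacent components $R,B$ such that $R\cup B$ is robust.
\item There are $j\in[k-1]$ and an internal partition $V=X\cup Y$ with $\mu(Y)=j/k$ such that almost all edges with $j$ vertices in $Y$ are red, and almost all edges with $j-1$ or $j+1$ vertices in $Y$ are blue.
\end{enumerate}
\end{lem}

\begin{proof}
For a weighting $f$, let $\T_f$ consist of the components containing a positive set of light edges. Almost every light edge lies in a member of $\T_f$. Any two light edges can be changed, one vertex at a time and through light edges, into almost any edge inside $f^{-1}(0)$. So $\T_f$ is a non-empty subtree of $\T$. Say that two subtrees \emph{touch} if their distance is at most $1$. Observe that
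\begin{equation}\label{touch}
\text{if $\{\bb\in V^{k-1}:f(\bb)<1,\ g(\bb)<1\}$ is positive, then $\T_f$ and $\T_g$ touch,}
\end{equation}
since we can extend $\bb$ by a vertex of $f^{-1}(0)$ and by a vertex of $g^{-1}(0)$.

\begin{case}
For some $0<\gamma\le1/(2k^2)$, the subtrees of any two $\gamma$-weightings touch.
\end{case}
If two of these subtrees are disjoint, they are joined by an edge $RB$. Every subtree touching both contains $R$ or $B$, so (II) holds. Hence assume that the subtrees intersect pairwise.

Root $\T$, and choose $D$ so that the components of depth at most $D$ have total measure above $1-1/(2k)$. For each $\gamma$-weighting $f$, Markov's inequality gives
\[
\mu\{\bb\in V^{k-1}:f(\bb)<1\}\ge1-(k-1)(1/k+\gamma)>1/(2k).
\]
So a positive set of edges $\bb u$ with $f(\bb)<1$ lies in components of depth at most $D$. Replacing $u$ by a vertex of $f^{-1}(0)$, we see that the top node of $\T_f$ has depth at most $D+1$. Among all these top nodes, let $R$ be a deepest one. As the subtrees intersect pairwise, they all contain $R$, and so $R$ is robust. If $R$ has a neighbour, (II) holds, and otherwise (I) holds.

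\begin{case}
For every $i\in\mathbb N$ there are $(1/i)$-weightings $f_i,g_i$ whose subtrees do not touch.
\end{case}
Along a subsequence, the distributions of $(f_i,g_i)$ converge weakly to a measure $\nu$ on $[0,1]^2$. Every neighbourhood of a point in its support has positive mass for large $i$. So by~\eqref{touch}, Lemma~\ref{lem:plane} applies to $\nu$. Let $Y_i$ and $X_i$ be the sets of vertices at which $(f_i,g_i)$ has distance less than $1/k^2$ from $(1/j,0)$ and from $(0,1/(k-j))$, respectively. Then $\mu(Y_i)\to j/k$ and $\mu(X_i)\to1-j/k$.

Let $i$ be large, and consider the edges inside $X_i\cup Y_i$. Those with $j-1$ vertices in $Y_i$ are light for $f_i$, as $(j-1)/j+1/k<1$. Similarly, those with $j+1$ vertices in $Y_i$ are light for $g_i$. So almost every edge with $j$ vertices in $Y_i$ lies in a component at distance at most $1$ from both $\T_{f_i}$ and $\T_{g_i}$. Since these subtrees do not touch, there is only one such component $R$, and it belongs to neither. Almost every edge with $j\pm1$ vertices in $Y_i$ therefore lies in a neighbour of $R$, and has the other colour.

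We may assume that $R$ is red for infinitely many $i$. Then for each $t$ there is an internal set $Y$ with $\bigl||Y|/n-j/k\bigr|\le1/t$ for which at most $n^k/t$ edges violate (III). By saturation, one set $Y$ works for all $t$.
\end{proof}

\section{Partition into tight paths}

Fix an internal set $Y\subseteq V$ and an integer $0\le j<k$. An internal set $S$ is \emph{balanced} if $k$ divides $|S|$ and $|S\cap Y|=j|S|/k$. We use the same word for sequences of distinct vertices. The \emph{side} of a vertex is whichever of $Y$ and $V\setminus Y$ contains it. Except at the very end of the paper, we take $Y=\emptyset$ and $j=0$, so that being balanced just means having size divisible by $k$.

\begin{lem}\label{lem:paths}
Let $A_1,\dots,A_h$ be classes, not necessarily distinct, and let $F$ be the union of their components. Let $U$ be a balanced set with $\mu(U)=1$. Suppose that almost every edge of $F$ is balanced, and that the following hold.
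\begin{enumerate}
\item[(P1)] There is a $\gamma>0$ such that $\int_{U'}g\ge0$ whenever $U'\subseteq U$ is balanced, $\mu(U')\ge1-\gamma$, and $g$ is a bounded measurable function on $U'$ with $g(e)\ge0$ for almost all $e\in F$ inside $U'$.
\item[(P2)] For every $z\in U$ there is a positive set of $\bb\in V^{k-1}$ such that $\bb z\in F$, and $\bb u\in F$ for almost all $u$ on the side of $z$.
\end{enumerate}
Let $\bs_i,\bt_i\in A_i$, for $i\in[h]$, be pairwise disjoint tuples outside $U$. Then $U$ together with these tuples can be partitioned into internal tight paths $\P_1,\dots,\P_h$ such that $\P_i$ has the colour of $A_i$, starts with $\bs_i$, ends with $\bt_i$, and has order divisible by $k$.
\end{lem}

\begin{proof}
A \emph{connector} for disjoint $k$-tuples $\bx,\by$ is a balanced sequence $\bw$ in $U$ such that $\bx\bw\by$ is a monochromatic tight path. If $\bx,\by\in A_i$, then by Lemma~\ref{lem:class}~(iii) the connectors of some length form a positive set. So for some $t$,
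\begin{equation}\label{conn}
\text{$\bx,\by$ have at least $n/t$ disjoint connectors of length at most $t$.}
\end{equation}

Put each vertex of $U$ into a set $W$ independently with probability $1/\log n$. If a pair of tuples has $\sqrt n$ disjoint connectors of length at most $\log\log n$, then the expected number of these inside $W$ exceeds $n^{1/3}$. By Chernoff's bound and a union bound, we can fix a null internal set $W$ such that
\begin{equation}\label{res}
\text{any disjoint $\bx,\by\in A_i$ have infinitely many disjoint connectors in $W$.}
\end{equation}

\begin{cla}\label{cla:tile}
Let $U'\subseteq U$ be balanced with $\mu(U')\ge1-\gamma$. Then all of $U'\setminus W$ but a set of arbitrarily small measure can be partitioned into finitely many internal monochromatic tight paths, each a concatenation of at least two balanced tuples from one class $A_i$.
\end{cla}

\begin{proof}
Consider the finite non-negative combinations $w$ of indicator functions of internal sets $D$, where each $D$ consists of balanced tuples from $U'\setminus W$ and lies in one class $A_i$. Let $\partial w\in L^1(U')$ be the sum of the $k$ one-dimensional marginals of $w$. The constant function $1$ lies in the closure of the cone of all $\partial w$. Otherwise, the Hahn--Banach theorem gives a bounded $g$ with $\int_{U'}g<0$ and $\int g(\bx)w(\bx)=\int g\,\partial w\ge0$ for all $w$. Then $g(e)\ge0$ for almost all $e\in F$ inside $U'$, contradicting (P1).

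Given $\eps>0$, fix $w$ with $\|\partial w-1\|_1<\eps$. Let $G$ be the hypergraph on $U'\setminus W$ formed by the edges underlying the support of $w$. Apply the weak regularity lemma~\cite{Chu91} to $G$ with a small $\eta<\eps$. It gives an equipartition into a finite number $m\ge1/\eta$ of parts such that all but $\eta m^k$ of the $k$-sets of parts are \emph{regular}. This means that passing to subsets, each with at least an $\eta$-fraction of its part, changes the density of crossing edges by at most $\eta$.

Call a regular $k$-set $Q$ of parts a \emph{cell} if its density is at least $2\eta$, and let $w_Q$ be the integral of $w$ over the tuples crossing $Q$. The tuples in the support of $w$ that cross no cell have measure $O_k(\eta)$. As $w$ is bounded, for small enough $\eta$ we get
\[
\sum_X\Bigl|\mu(X)-\sum_{Q\ni X}w_Q\Bigr|<\eps,
\]
where $X$ runs over the parts. Decrease the $w_Q$, by at most $3\eps$ in total, so that $\sum_{Q\ni X}w_Q\le(1-2\eta)\mu(X)$ for all $X$. Then $k\sum_Qw_Q\ge\mu(U')-(3k+1)\eps$. It remains to find, for each cell $Q$ in turn, paths using $\lfloor w_Qn\rfloor$ new vertices from each of its parts.

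At any stage, more than an $\eta$-fraction of each part is unused. By regularity and the pigeonhole principle, the unused vertices of $Q$ span at least $\delta n^k$ tuples that belong to one of the sets $D$ and visit the parts in the same order. Here $\delta>0$ does not depend on the stage.

A \emph{line} is a set of tuples obtained by fixing all coordinates but one. Repeatedly delete the tuples on any line that contains fewer than $\delta n/k$ of the remaining ones. There are only $kn^{k-1}$ lines, so some tuples survive. Start from one of them, and replace its coordinates by new vertices in cyclic order, always moving to a surviving tuple. This gives a path made of any prescribed number of tuples up to $\delta n/k$. Finitely many such paths are enough for $Q$.
\end{proof}

Next, we prepare two kinds of absorbing structure. Let $Z=\{z_1,\dots,z_k\}\subseteq U$ be balanced. An \emph{absorber} for $Z$ is a balanced sequence $\bb_1u_1\dots\bb_ku_k$ of $k^2$ vertices in $U\setminus W$ such that the edges
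\begin{equation}\label{abs}
u_1\dots u_k,\qquad \bb_au_a\quad\text{and}\quad\bb_az_a\qquad(a\in[k])
\end{equation}
lie in $F$. Thus an absorber has a perfect matching in $F$ both with and without $Z$. The absorbers for $Z$ form a positive set. To see this, choose each $\bb_a$ by (P2), and then almost any $u_1\dots u_k\in F$ with each $u_a$ on the side of $z_a$.

A \emph{slot} for $\bx\in A_i$ is a pair of balanced tuples $\by,\by'\in A_i$ in $U\setminus W$ such that $\bx,\by,\by'$ are pairwise linked. So $\bx$ can be inserted between $\by$ and $\by'$ in a tight path. By~\eqref{box}, applied to $N(\bx)\cap A_i$, the slots for $\bx$ form a positive set.

Let $A_i^t$ be as in Lemma~\ref{lem:class}~(ii), and let $F^t$ be the set of edges having an ordering in some $A_i^t$. Using saturation three times, choose $t_1,t_2,t_3$ in this order such that
\begin{itemize}
\item each balanced $k$-set in $U$ has at least $n^{k^2}/t_1$ absorbers with all edges~\eqref{abs} in $F^{t_1}$;
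\item each $\bx\in A_i^{t_1}$ has at least $n^{2k}/t_2$ slots with both tuples in $A_i^{t_2}$; and
\item \eqref{conn} holds with $t=t_3$ for all disjoint $\bx,\by\in A_i^{t_2}$.
\end{itemize}
From now on we use only these absorbers and slots.

We need the usual selection argument from~\cite{RRS06}. Let $\alpha,\delta>0$, and take an internal family of at most $n^k$ subsets of $V^r$, each of size at least $\delta n^r$. Then for some $\beta>0$, their union contains a set of at most $\alpha n$ pairwise disjoint tuples that includes at least $\beta n$ from each subset. Indeed, keep each tuple with probability $\rho n^{1-r}$, where $\rho=\min\{\alpha/2,\delta/(16r^2)\}$. By the inequalities of Chernoff and Markov, in some outcome we keep at most $\alpha n$ tuples, at least $\delta\rho n/2$ from each subset, and at most $r^2\rho^2n$ intersecting pairs. Delete these pairs.

Let $\alpha$ be small in terms of $k,h,\gamma,t_1,t_2,t_3$. For each $i$ in turn, select at most $\alpha n$ disjoint slots in $A_i$, including at least $\beta n$ for every $\bx\in A_i^{t_1}$, where $0<\beta\le\alpha$. Join them greedily, by connectors of length at most $t_3$ outside $W$, into a tight path $\Q_i$. Then select at most $\beta n/(2k)$ disjoint absorbers, including at least $\beta'n$ for every balanced $k$-set, where $0<\beta'\le\beta/(2k)$. Let $M$ be their union.

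These steps use $O_{k,h}(t_3\alpha n)$ vertices. So the vertices already used never meet more than half of the slots, connectors or absorbers guaranteed above, and we can keep $\Q_1,\dots,\Q_h,M$ disjoint. Their complement $U'$ in $U$ is balanced and has measure at least $1-\gamma$.

Apply Claim~\ref{cla:tile} to $U'$, leaving a set of measure less than $\beta'$. Use~\eqref{res} to join $\bs_i$, the path $\Q_i$, the finitely many new paths belonging to $A_i$, and $\bt_i$ into one tight path, for each $i$. The set $L$ of vertices of $U$ outside these $h$ paths and outside $M$ is balanced, and $|L|<\beta'n$. Split $L$ into balanced $k$-sets and give each its own absorber. This yields a perfect matching of $M\cup L$ in $F^{t_1}$ with at most $\beta n$ edges. Inserting each of these edges, suitably ordered, into its own slot gives the required paths.
\end{proof}

\begin{lem}\label{lem:check}
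Let $Y=\emptyset$ and $j=0$. If $F$ is robust, then (P1) holds. If $F$ contains two adjacent components, then (P2) holds.
\end{lem}

\begin{proof}
Let $\gamma$ witness robustness, and suppose that $U'$ and $g$ violate (P1). By rounding $g$ up slightly, changing it on a null set and scaling, we may assume that its minimum is $-1/k$ and is attained on a positive set. Put $f=\min\{1,g+1/k\}$ on $U'$ and $f=1$ elsewhere. This is a $\gamma$-weighting for which almost no edge of $F$ is light, a contradiction.

Now let $R,B\subseteq F$ be adjacent. The set $S$ of all $\bb$ for which both $\{u:\bb u\in R\}$ and $\{u:\bb u\in B\}$ are positive is itself positive. For every $z$, Lemma~\ref{lem:class}~(iv) gives $\bb z\in R\cup B$ for almost all $\bb\in S$, whatever the colour of $\bb z$. Now (P2) follows from Fubini's theorem.
\end{proof}

Vertices that violate (P2) will be covered by a short blue cycle, found with the next lemma. A \emph{window} of a sequence is an interval of $k$ consecutive positions.

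\begin{lem}\label{lem:local}
Take an internal cyclic sequence of $m\ge k$ positions, where $m/n$ is infinitesimal. Place the vertices of an internal set $Z$ at distinct positions. To each other position assign, internally, a subset of $V\setminus Z$ of measure at least $1/k$, and fill these positions independently with uniformly random vertices of their sets. Then in some outcome all vertices are distinct, and every window whose probability of being red is at most $1/(5k^2)$ is blue.
\end{lem}

\begin{proof}
The bad events are that such a window is red, or that two positions receive the same vertex. Each involves at most $k$ positions. Those involving a given position have total probability at most $1/(5k)+2km/n$. So the events sharing a position with a given event, itself included, have total probability below $1/4$. Under this condition, the asymmetric local lemma (see~\cite{MR02}) gives an outcome avoiding all bad events.
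\end{proof}

\begin{lem}\label{lem:mono}
Suppose that (I) holds, that $0<\ell<k$, and that $d=k-\ell$ divides $n$. Then $V$ has an internal partition into a red and a blue $\ell$-cycle.
\end{lem}

\begin{proof}
Almost all pairs of tuples are linked, so there is only one class $A$. Let $Z$ be the set of vertices $z$ such that $\bb z$ is red for at most $n^{k-1}/(6k^2)$ tuples $\bb$. This set is internal and null.

If $|Z|\le1$, cover $Z$ by a degenerate blue cycle $\C_B$. Otherwise, put $K=d\lceil k/d\rceil$, and place $Z$ at the multiples of $K$ in a cyclic sequence of $K|Z|$ positions. Each window starting at a multiple of $d$ contains exactly one vertex of $Z$. Filling the other positions from $V\setminus Z$ by Lemma~\ref{lem:local}, we get a blue $\ell$-cycle $\C_B$ on a null set containing $Z$.

Outside $\C_B$, choose a red tight path $\bt\bw\bs$ with $\bt,\bs\in A$, where $\bw$ has fewer than $k$ vertices and the set $U$ of remaining vertices has size divisible by $k$. Condition (P1) follows by averaging over all edges inside $U'$, and (P2) follows from Lemma~\ref{lem:class}~(iv). So Lemma~\ref{lem:paths} completes our path to a red tight cycle on $V\setminus V(\C_B)$. Its order is divisible by $d$, so it contains a spanning $\ell$-cycle.
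\end{proof}

\section{Proof of Theorem~\ref{thm:main} (a)}

Suppose that for some $\ell\le k-2$ there are arbitrarily large counterexamples, and let $V$ be their ultraproduct. Then $d=k-\ell\ge2$ divides $n$. By Lemma~\ref{lem:mono}, we may assume that (II) or (III) of Lemma~\ref{lem:structure} holds. We will cover all but finitely many vertices by two or three tight paths, and close these into $\ell$-cycles inside a finite, well-structured set. We describe this set using words over an alphabet $\Sigma$.

If (II) holds, put $h=2$, and let $F_1=R$ be the red and $F_2=B$ the blue component. Let $\Sigma=[k+1]$, and let
\[
\be_1=(1,\dots,k-1,k),\qquad \be_2=(1,\dots,k-1,k+1).
\]

Otherwise (III) holds, and after possibly exchanging $X$ and $Y$ we have $j\le k/2$. Put $h=3$ and $\Sigma=\{X,Y\}$, and let
\[
\be_1=Y^jX^{k-j},\qquad\be_2=Y^{j+1}X^{k-j-1},\qquad\be_3=Y^{j-1}X^{k-j+1}.
\]
Reading $\be_i$ as a product set, almost all pairs of its tuples are linked. So almost all its tuples lie in one component $F_i$, and $F_1,F_2$ are adjacent. Moreover, $F_1\cup F_2\cup F_3$ is robust. Indeed, suppose that almost none of its edges is light for a weighting $f$. If $f$ vanishes on a positive subset of $X$, then considering $\be_3$ shows that $j\ge2$ and $f\ge1/(j-1)$ almost everywhere on $Y$. Hence $\int f>1/k+1/k^2$. If $f$ vanishes on a positive subset of $Y$, the same bound follows from $\be_2$.

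In both situations, Lemma~\ref{lem:check} shows that
\begin{equation}\label{okay}
\text{$F_1\cup\dots\cup F_h$ satisfies (P1) and (P2),}
\end{equation}
where balanced means having size divisible by $k$. Also, $\be_1$ and $\be_2$ start with the same letter $a$, and differ in exactly one position $p_0$.

By~\eqref{box}, for every $L$ there is a typical set consisting of disjoint \emph{clusters} of size $L$, one for each letter, such that all tuples of distinct vertices spelling $\be_i$ lie in $F_i$. By the product Ramsey theorem~\cite{GRS90}, we may assume that the colour of an edge in this set depends only on the sizes of its intersections with the clusters. For $L\ge k$ this colours $\Sigma^k$, and the colour of a word is unchanged by rearranging its letters. Fix a colouring of $\Sigma^k$ that arises for infinitely many $L$.

A \emph{tour} is a cyclic word of length divisible by $d$ in which all windows starting at multiples of $d$ have the same colour.

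\begin{cla}\label{cla:tour}
There are rearrangements $\bw_i$ of the words $\be_i$, and a finite multiset $M$ of letters with $|M|\equiv n\pmod k$, with the following property. Whenever $m_1,\dots,m_h\ge2$ and $d$ divides $|M|+k\sum_im_i$, there are a red and a blue tour that contain the words $\bw_i^{m_i}$ as disjoint intervals, each in the tour of its own colour, and whose remaining letters form $M$.
\end{cla}

\begin{proof}
\setcounter{case}{0}
We distinguish two cases.

\begin{case}
$d$ does not divide $k$.
\end{case}
Here we exploit a flexibility of $\ell$-paths that also underlies~\cite{KMO10}. Take $\bw_i=\be_i$. We write the tours from left to right. Suppose the last $k$ letters form a word $\bu$, and we append a word $\bu'$ that differs from $\bu$ only in positions $p$ and $p+1$. Every window of $\bu\bu'$ is a rearrangement of $\bu$ or $\bu'$, except possibly the one starting at position $p+1$ of $\bu$. Call the move \emph{safe} if this window does not start at a multiple of $d$ in the tour.

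Since $d$ does not divide $k$, an unsafe move becomes safe if we first append a copy of $\bu$. Any rearrangement of $\bu$ is reached by at most $\binom k2$ exchanges of consecutive letters. So, repeating the final word if necessary, we can safely append exactly $k^2$ rearrangements of $\bu$, the last of which is prescribed. Call this a \emph{shuffle}. If its last word starts with $a$, we may append one \emph{extra} letter $a$, as the new window is again a rearrangement of $\bu$.

Let $k\le c<2k$ with $c\equiv n\pmod k$. The red tour starts with $\be_1^{m_1}$. It continues with $c$ shuffles, $q$ of them followed by an extra letter, and finishes with a shuffle ending in $\be_1$. We choose $0\le q<d$ so that its length is divisible by $d$. The windows that wrap around are rearrangements of $\be_1$. If $h=2$, the blue tour is built in the same way from $\be_2^{m_2}$, with $c-q$ extra letters.

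If $h=3$, we make a detour directly after $\be_2^{m_2}$. We shuffle to a rearrangement of $\be_2$, and append a rearrangement of $\be_3$ that differs from it only in positions $p,p+1$. As $d\ge2$ and shuffles have fixed length, we can choose $p\in\{1,2\}$ in advance so that this move is safe. We then shuffle to $\be_3$, append $\be_3^{m_3}$, and return to $\be_2$ in the same manner. From there we continue as for $h=2$.

The multiset $M$ of letters outside the intervals $\be_i^{m_i}$ depends neither on the $m_i$ nor on $q$, and $|M|\equiv c\pmod k$. The length of the blue tour is divisible by $d$ because the total length is.

\begin{case}
$d$ divides $k$.
\end{case}
Call two words in $\Sigma^k$ \emph{equivalent} if one can be turned into the other by changing one letter at a time without changing colour. The permutations of positions that preserve the equivalence class of a word $\bu$ form a group.\footnote{Sankar~\cite{San24} uses groups of this kind to study tight cycles whose length has a given residue.} Two positions are \emph{exchangeable} for $\bu$ if their transposition lies in this group. This defines an equivalence relation on $[k]$. Call $\bu$ \emph{full} if all positions are exchangeable. A full word is equivalent to all its rearrangements.

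We first construct words $\be_1=\bu_0,\bu_1,\dots,\bu_r$ of alternating colours, with $\bu_r$ full and $r\le k/2$. If $\bu_0$ is full, take $r=0$. Otherwise, partition $[k]$ into sets $I_0,J_0$ with $1\le|J_0|\le k/2$ such that no position of $I_0$ is exchangeable with one of $J_0$. If $h=3$, then $\be_1$ is equivalent only to itself, and we let $J_0$ be the positions of the letter $Y$.

Suppose we have $\bu_{s-1}$ with such a partition $I_{s-1},J_{s-1}$, where $J_{s-1}\neq\emptyset$. Pick $p_s\in J_{s-1}$, taking $p_1=p_0$ if $p_0\in J_0$. For $i\in I_{s-1}$, consider the word obtained from $\bu_{s-1}$ by copying the letter in position $i$ to position $p_s$. This word is fixed by the transposition of $i$ and $p_s$. So it is not equivalent to $\bu_{s-1}$, and therefore has the other colour. The words obtained for different $i$ differ only in position $p_s$, so they are equivalent to each other. Let $\bu_s$ be one of them. Then for $\bu_s$, the position $p_s$ is exchangeable with every $i\in I_{s-1}$.

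Let $I_s$ consist of $p_s$ and all positions exchangeable with it for $\bu_s$, and let $J_s=[k]\setminus I_s$. Then $J_s\subseteq J_{s-1}\setminus\{p_s\}$. So the process reaches a full word $\bu_r$ with $r\le k/2$, and $p_1,\dots,p_r$ are distinct elements of $J_0$. If $h=3$, then $\bu_1$ is a rearrangement of $\be_3$.

If $r$ is even, consider the red sequence $\bu_0,\bu_2,\dots,\bu_r$, whose consecutive terms differ within the sets $\{p_1,p_2\},\{p_3,p_4\},\dots$. If $r$ is odd, consider the blue sequence $\be_2,\bu_1,\bu_3,\dots,\bu_r$, for which the corresponding sets are $\{p_0,p_1\},\{p_2,p_3\},\dots$. In both cases the sets are disjoint, and there are $\lceil r/2\rceil\le\lceil k/4\rceil$ of them.

Split $[k]$ into \emph{blocks} of $d$ consecutive positions. The blocks contain $(k/d)\lfloor d/2\rfloor\ge\lceil k/3\rceil$ disjoint pairs. So after applying one permutation of positions to the whole sequence, consecutive terms differ within a single block. For the other colour we take the one-term sequence $\be_1$ or $\be_2$, with one exception. If $h=3$ and the other colour is blue, we take $\be_2,\be_3$, rearranged so as to differ within a single block.

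Each $\be_i$ now has a rearrangement $\bw_i$ in the sequence of its colour. If $\bu,\bu'$ differ within a single block, then each window of $\bu\bu'$ that starts at the beginning of a block is a rearrangement of $\bu$ or $\bu'$. So running through each sequence forwards and then backwards gives a red and a blue tour, with lengths divisible by $k$.

One of the tours passes through a full word $\bu$. Let $c$ be the remainder of $n$ modulo $k$, which is divisible by $d$. Directly after $\bu$, insert its first $c$ letters. The last $k$ letters now form a rearrangement of $\bu$, which is equivalent to $\bu$. Insert next the successive words of a monochromatic sequence of single-letter changes leading from it back to $\bu$. We still have two tours, and their total length is congruent to $n$ modulo $k$. Let $M$ be the multiset of their letters. Inserting $\bw_i^{m_i}$ after an occurrence of $\bw_i$, for each $i$, gives the tours we need.
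\end{proof}

Take clusters of size $L\ge|M|+6k$ that induce our colouring of $\Sigma^k$. Any two tuples of distinct vertices that spell the same word can be changed, one coordinate at a time, into a third such tuple disjoint from both. Since the union of the clusters is typical, all tuples spelling $\bw_i$ therefore lie in one class $A_i$, whose component is $F_i$.

In the clusters, choose distinct vertices for the letters of $M$, and tuples $\bs_i,\bt_i$ spelling $\bw_i$, all disjoint. The set $U$ of all other vertices has size divisible by $k$. By~\eqref{okay}, Lemma~\ref{lem:paths} gives tight paths $\P_i$ from $\bs_i$ to $\bt_i$, of orders $km_i$ say, with $|M|+k\sum_im_i=n$.

By \L o\'s's theorem, Claim~\ref{cla:tour} applies to these $m_i$. In the two tours, replace each interval $\bw_i^{m_i}$ by $\P_i$, and the letters of $M$ by their vertices. Each window either lies inside some $\P_i$, or consists of cluster vertices spelling the corresponding window of the tour. So we obtain a red and a blue $\ell$-cycle partitioning $V$. This contradiction proves Theorem~\ref{thm:main}~(a).

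\section{Proof of Theorem~\ref{thm:main} (b)}

Again let $V$ be an ultraproduct of counterexamples, so that now $k$ divides $n$. If (I) holds, Lemma~\ref{lem:mono} gives a partition. If (II) holds, choose classes $A_1\subseteq R$ and $A_2\subseteq B$, and linked tuples $\bs_i,\bt_i\in A_i$, all disjoint. The two paths given by Lemmas~\ref{lem:paths} and~\ref{lem:check} then close into a red and a blue tight cycle partitioning $V$.

So assume that (III) holds. For $z\in V$ and $i\in\{j-1,j\}$, let $\rho_i(z)$ be the proportion of $\bb\in Y^i\times X^{k-1-i}$ for which $\bb z$ is red. Define the internal sets
\[
Y'=\Bigl\{z:\rho_{j-1}(z)>\frac1{6k^2}\Bigr\},\qquad
X'=\Bigl\{z\notin Y':\rho_j(z)>\frac1{6k^2}\Bigr\},
\]
and $Z=V\setminus(X'\cup Y')$. By (III) and Fubini's theorem, $X'$ and $Y'$ differ from $X$ and $Y$ by null sets, and $Z$ is null. Put $D=jn/k-|Y'|$, and note that $D/n$ is infinitesimal.

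\begin{cla}
There is a blue tight cycle $\C_B$ on a null set of $km$ vertices, for some $m$, which contains $Z$ and exactly $jm-D$ vertices of $Y'$.
\end{cla}

\begin{proof}
We describe a cyclic pattern made of $m$ words of length $k$, in which the letters $x,y,z$ stand for vertices of $X',Y',Z$.
\begin{itemize}
\item If $D\ge|Z|$, take $m=D$ copies of $x^{k-j+1}y^{j-1}$, and change the first letter to $z$ in $|Z|$ of them.
\item If $D\le0$, take $m=|Z|-D$ copies of $y^{j+1}x^{k-j-1}$, and change the first letter to $z$ in $|Z|$ of them.
\item If $0<D<|Z|$, let $m=|Z|$, and take $D$ copies of $zxy^{j-1}x^{k-j-1}$ and $m-D$ copies of $zy^jx^{k-j-1}$.
\end{itemize}
In each case $z$ occurs $|Z|$ times, $y$ occurs $jm-D$ times, and $m/n$ is infinitesimal. If $m=0$, take the empty cycle. Otherwise, each window has either no $z$ and $j\pm1$ letters $y$, or exactly one $z$ and $j-1$ or $j$ letters $y$. When the pattern is filled at random, a window of the first kind is red with infinitesimal probability. By the definition of $Z$, one of the second kind is red with probability less than $1/(5k^2)$. So Lemma~\ref{lem:local} gives the cycle, which is a single edge if $m=1$.
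\end{proof}

The set $V\setminus V(\C_B)$ is balanced with respect to $Y'$ and $j$, and we now use Lemma~\ref{lem:paths} with this notion of balance.

Almost all pairs of tuples in $Y^j\times X^{k-j}$ are linked. This set is also closed, since moving one coordinate to the other side almost always gives a blue edge. So it differs by a null set from a red class $A$, and almost every edge of the component $F$ of $A$ is balanced. Choose balanced linked tuples $\bs,\bt\in A$ outside $\C_B$, and let $U$ be the set of remaining vertices.

For balanced $U'\subseteq U$ with $\mu(U')\ge1/2$, the average of $g(\bx)$ over $(U'\cap Y')^j\times(U'\cap X')^{k-j}$ is $k\int_{U'}g/\mu(U')$. This gives (P1). If $z\in Y'$, then $\bb z$ is red for a positive set of $\bb\in Y^{j-1}\times X^{k-j}$. Almost every such $\bb$ has $\bb u\in F$ for almost all $u\in Y'$, and hence $\bb z\in F$ by Lemma~\ref{lem:class}~(iv). The same argument with $\bb\in Y^j\times X^{k-1-j}$ applies to $z\in X'$. So (P2) holds too.

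Lemma~\ref{lem:paths} now gives a red tight path from $\bs$ to $\bt$ through all vertices outside $\C_B$. As $\bt$ and $\bs$ are linked, it closes into a red tight cycle, which together with $\C_B$ partitions $V$. This contradiction proves Theorem~\ref{thm:main}~(b).

\end{document}
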